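# An elementary proof of Simon's local smoothing theorem for Ricci flow on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** M. Simon proved that, under a complete Ricci flow on a surface, local lower bounds on curvature and area persist for a definite time and force $C/t$ curvature decay. We give a short proof from the maximum principle and the Gauss–Bonnet theorem, with no blow-up or compactness argument. The main step is the universal estimate $R(x,t)\le Ct/|B_t(x,\sqrt t)|^2$. The proof also gives polynomial dependence of the constants on the initial area.

## 1. Introduction

Throughout, $M$ is a connected surface without boundary. A *complete Ricci flow* is a smooth family of complete metrics $g(t)$, $t\in[0,T)$, with $\partial_tg=-Rg$, where $R$ is the scalar curvature. No curvature bound is assumed. We write $d_t$ and $B_t(x,r)$ for distance and open balls at time $t$, and $|B_t(x,r)|$ for the $g(t)$-area of the ball.

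**Theorem 1.** *Given $N>1$ and $\sigma\in(0,1)$, there is $c=c(N,\sigma)>0$ with the following property. Let $\alpha\in(0,1)$ and $v_0,r>0$, and let $g(t)$ be a complete Ricci flow with*
$$|B_0(x_0,r)|\ge v_0r^2,\qquad R(\cdot,0)\ge -N/r^2\ \text{ on }B_0(x_0,r).$$
*Then for all $t\in[0,T)$ with $t\le c\min(v_0^2,\alpha)\,r^2$, the ball $B_t(x_0,(1-\sigma)r)$ has area at least $cv_0r^2$, and on this ball*
$$R\ge-\frac{N+\alpha}{r^2},\qquad t|R|\le\frac1{cv_0^2}.$$

Taking $\tilde v_0=cv_0$ and $\delta_0^2=c\min(v_0^2,\alpha)$ gives Simon's main theorem [8, Theorem 1.1] in full. The separate three-dimensional result of [8], which assumes $C/t$ decay, is not considered here.

**Previous work.** Perelman's pseudolocality theorem [7, §10] treats almost Euclidean initial balls. Huang and Peng [5] recently extended it to complete flows of unbounded curvature, still for almost Euclidean balls. On surfaces, B.-L. Chen [1] treated initial balls with a two-sided curvature bound. Simon's theorem also allows balls close to sharp cones.

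Simon obtains the upper curvature bound by contradiction. He uses Perelman's point picking, Hamilton's compactness theorem, and Perelman's theorem on the vanishing asymptotic volume ratio of ancient solutions [7, 11.4]. For the area bound he follows [9, Corollary 6.2], which rests on Cheeger–Colding volume convergence.

The most streamlined version of this approach that I know is due to Simon and Topping [10, Lemmas 2.1 and 2.3], whose lemmas can be applied to $M\times\mathbb R$. They give their own proof of the volume bound. Their curvature bound still requires point picking, a blow-up limit and Perelman's theorem on ancient solutions. Neither proof gives effective constants.

**What is new.** We replace the whole blow-up argument by a direct estimate, which to my knowledge is new. From now on, $C$ denotes a universal constant that may change from line to line.

**Theorem 2.** *Let $g(t)$ be a complete Ricci flow, $x\in M$ and $t\in(0,T)$. If $B_t(x,\sqrt t)\ne M$, then*
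$$R(x,t)\le \frac{Ct}{|B_t(x,\sqrt t)|^2}.$$

The exponent $2$ is sharp. The cigar soliton $\lambda^2(ds^2+\tanh^2\!s\,d\theta^2)$ has $R=4\lambda^{-2}$ at its tip, and the unit ball about the tip has area asymptotic to $2\pi\lambda$ as $\lambda\to0$.

The idea is to work backwards from the final time. Near $x$ we write the metric as $e^w$ times a flat metric, with $w$ positive and $\int w\le C$. The function $w$ evolves by the heat equation. A lower curvature bound keeps $w$ positive at slightly earlier times. By conformal invariance, the same bound lets us use the *final* distance function to build cutoffs at those times. Two applications of the maximum principle then give $|\nabla w|\le Cw$ and $R\le Cw^2$.

The area bound in Theorem 1 follows from Gauss–Bonnet, which shows that area is lost at a bounded rate.

**Credit and prerequisites.** Section 2 is the localization method of Perelman [7] and Chen [1], and the continuity scheme of Section 5 is Simon's. Combining $R$ with the squared gradient of its potential is Hamilton's idea [3]. The logarithmic gradient estimate follows Li and Yau [6]. Total curvature bounds like Lemma 5(a) are classical; see [4].

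None of these results is assumed. We use only textbook comparison geometry, Gauss–Bonnet, the Dirichlet problem on a smooth compact domain, and mollification of a distance function.

## 2. The maximum principle and lower curvature bounds

Put $\Box=\partial_t-\Delta_{g(t)}$. The evolution equation for $R$ and the Bochner formula, together with $2|\nabla^2F|^2\ge(\Delta F)^2$, give
$$\Box R=R^2,\qquad \Box|\nabla F|^2\le-(\Delta F)^2+2\langle\nabla F,\nabla\Box F\rangle \tag{1}$$
for every smooth function $F$.

On a compact ball, the metrics at nearby times are uniformly close. So for a complete flow, $d_t(x,y)$ is continuous in $(y,t)$, and $\{(y,t):d_t(x,y)\le r,\ 0\le t\le S\}$ is compact for $S<T$.

A *cutoff with constant $L>0$* is a continuous, compactly supported function $\phi:M\times[0,S]\to[0,1]$ such that
$$|\nabla\phi|^2\le L,\qquad \Box\phi\le L$$
at each point where $\phi>0$ and $t>0$. This is meant in the barrier sense: some smooth function touching $\phi$ from below at that point satisfies the inequalities there.

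Fix a smooth nonincreasing function $\Phi$ with $\Phi=1$ on $(-\infty,1]$ and $\Phi=0$ on $[2,\infty)$.

**Lemma 3.** *Let $\phi$ be a cutoff with constant $L$. Let $Q$ be smooth near its support, and suppose that*
$$\Box Q\le-Q^2+4\sqrt Q\,|\nabla Q|+L^2\qquad\text{wherever }\phi Q>0. \tag{2}$$
*Then $\phi^4Q\le 2/t+CL$. If $\phi^4Q\le N$ at time $0$, where $N\ge0$, then also $\phi^4Q\le N+CL^2t$.*

*Proof.* Let $G=\phi^4Q$ and $q=\phi^2Q$. Suppose that $G$ starts below a smooth positive function $y(t)$ and reaches it at a first time. At the contact point we may replace $\phi$ by its smooth lower barrier. There $\Box G\ge y'$ and $\phi\nabla Q=-4Q\nabla\phi$, so
$$
\begin{aligned}
y'\le\Box G&=\phi^4\Box Q+4\phi^3Q\,\Box\phi+20\phi^2Q|\nabla\phi|^2\\
&\le-q^2+16\sqrt L\,q^{3/2}+L^2+24Lq\\
&\le-\tfrac12y^2+C_0L^2 .
\end{aligned}
$$
The last step uses Young's inequality and $q\ge G=y$, and $C_0$ is universal. The resulting inequality is false for $y=2/t+\sqrt{2C_0}\,L$. It is also false for $y=N+\delta+C_0L^2t$, for every $\delta>0$. ∎

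**Lemma 4.** *Let $g(t)$ be a complete Ricci flow.*

*(a) Let $A\ge1$, $S\in(0,T)$, $r\ge0$, $N\ge0$ and $\varepsilon\ge4\sqrt{AS}$. Suppose that*
$$R\le A/t\quad\text{on }B_t\big(x,\sqrt{t/A}\big)\text{ for }0<t\le S, \tag{3}$$
*and that $R(\cdot,0)\ge-N$ on $B_0(x,r+2\varepsilon)$. Then $R\ge-N-C\varepsilon^{-4}t$ on $\overline{B_t(x,r)}$ for $t\le S$.*

*(b) $R\ge-2/t$ on $M\times(0,T)$.*

*Proof.* Assume (3) and put $\ell=\sqrt{t/A}$. We first recall the computation of [7, Lemma 8.3]. Let $\gamma$ be a minimizing unit-speed $g(t)$-geodesic from $x$ to a point at distance at least $\ell$. Move its endpoint using the curves $\exp_{\gamma(s)}(\theta(s)V(s))$, where $V$ is parallel and $\theta(s)=\min(s/\ell,1)$.

The lengths of these curves at nearby times define a smooth upper barrier $\tilde d$ for $d_t(x,\cdot)$. With $K=R/2$, the variation formulas give, at the endpoint,
$$|\nabla\tilde d|=1,\qquad\partial_t\tilde d=-\int_\gamma K,\qquad\Delta\tilde d=\int_\gamma(\theta'^2-K\theta^2).$$
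Hence
$$\Box\tilde d=-\int_0^\ell\big(\theta'^2+(1-\theta^2)K\big)\,ds\ge-\tfrac43\sqrt{A/t},$$
and so $\Box(\tilde d+3\sqrt{At})\ge0$. It follows that
$$\phi=\Phi\left(\frac{d_t(x,\cdot)+3\sqrt{At}-r}{\varepsilon}\right)$$
is a cutoff with constant $L=C\varepsilon^{-2}$, since $\phi\equiv1$ in the remaining region $\{d_t(x,\cdot)<\ell\}$. It equals $1$ on $\overline{B_t(x,r)}$, and at time $0$ it vanishes outside $B_0(x,r+2\varepsilon)$.

The function $Q=-R$ satisfies $\Box Q=-Q^2$, so the second estimate of Lemma 3 gives (a).

For any $x$ and $S<T$, condition (3) holds for *some* $A$, by smoothness. The first estimate of Lemma 3 then gives $-R(x,t)\le2/t+C\varepsilon^{-2}$. Letting $\varepsilon\to\infty$ proves (b). ∎

## 3. Total curvature and a potential

This section concerns a single metric.

**Lemma 5.** *Let $(M,g)$ be a complete surface and $x\in M$. Write $B(s)=B(x,s)$, and suppose that $R\ge-1$ on $B(5)$.*

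*(a) $\int_{B(1)}|R|\le C$.*

*(b) If $B(5)\ne M$, there is a smooth function $w\ge2$ on $B(1)$ with $\Delta w=-R$ and $\int_{B(1)}w\le C$.*

*Proof.* (a) Let $d=d(x,\cdot)$. By volume and Hessian comparison, $|B(5)|\le C$, and $\nabla^2d^2\le Cg$ on $B(4)$ in the barrier sense. On compact sets, Riemannian mollification preserves a Lipschitz bound and an upper Hessian bound up to arbitrarily small errors [2, §2]. So there is a smooth function $f$ near $\overline{B(3)}$ with
$$|f-d^2|<1,\qquad|\nabla f|\le C,\qquad\nabla^2f\le Cg.$$
The last inequality implies $|\nabla^2f|\le C-\Delta f$. Multiplying by $(3-d)_+$ and integrating by parts gives $\int_{B(2)}|\nabla^2f|\le C$.

The geodesic curvature $k$ of a regular level set satisfies $|k|\le|\nabla^2f|/|\nabla f|$. Since $\{f\le3\}\subset B(2)$, Sard's theorem and the coarea formula give a regular value $s\in(2,3)$ with $\int_{\{f=s\}}|k|\le C$.

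Let $D$ be the component of $\{f\le s\}$ containing $x$. It is a compact connected smooth domain, so $\chi(D)\le2$. Also $B(1)\subset D\subset B(2)$. By Gauss–Bonnet,
$$\int_DR=4\pi\chi(D)-2\int_{\partial D}k\le C.$$
Since $|R|\le R+2$, we obtain $\int_D|R|\le C$.

(b) Now $\partial D\neq\emptyset$, and there is a point $p$ with $d(x,p)=3$. Solve
$$-\Delta\eta=1,\qquad-\Delta u=R\quad\text{in }D,\qquad\eta=u=0\quad\text{on }\partial D.$$
On $D$, the function $\rho=d(p,\cdot)$ lies between $1$ and $5$. Minimizing geodesics from $p$ to points of $D$ stay in $B(5)$, by the triangle inequality. Laplacian comparison therefore gives $\Delta\rho\le2$ on $D$. Thus $\psi=e^{15-3\rho}$ satisfies $\Delta\psi\ge3\psi\ge3$ in the barrier sense. So $\eta+\psi$ has no interior maximum, and $0\le\eta\le e^{12}$.

Since $-\Delta(u+\eta)=R+1\ge0$, we have $u\ge-\eta\ge-e^{12}$. Green's identity gives
$$\int_Du=\int_D\eta R\le e^{12}\int_D|R|\le C.$$
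Take $w=u+e^{12}+2$. ∎

## 4. Proof of Theorem 2

The estimate is scale invariant, so we may assume $t=25$. By Lemma 4(b), $R\ge-1$ on $M\times[24,25]$. Relabel this time interval as $[0,1]$. Let $d$ and $B(s)$ denote distance from $x$ and balls about $x$ in the **final** metric $g(1)$. We have $B(5)\neq M$, and we must prove $R(x,1)\le C|B(5)|^{-2}$.

The flow equation gives
$$g(t)=e^hg(1),\qquad h(\cdot,t)=\int_t^1R(\cdot,s)\,ds\ge-1.$$

**Cutoffs.** In dimension two,
$$\Delta_{g(t)}\phi=e^{-h}\Delta_{g(1)}\phi,\qquad|\nabla\phi|^2_{g(t)}=e^{-h}|\nabla\phi|^2_{g(1)},$$
and here $e^{-h}\le e$. Laplacian comparison gives $\Delta_{g(1)}d\le C$ where $d\ge1/8$. So the time-independent functions $\Phi(4d)$ and $\Phi(8d)$ are cutoffs with a universal constant $L\ge1$.

**The potential.** Let $w_1$ be given by Lemma 5(b) for $g(1)$, and put
$$w=w_1+h\ge1\qquad\text{on }B(1)\times[0,1].$$
The metric $e^{-w}g(t)=e^{-w_1}g(1)$ does not depend on $t$. Its scalar curvature $e^w(R+\Delta w)$ vanishes at $t=1$, and hence at all times. Since also $\partial_tw=-R$, we have
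$$\Delta w=-R,\qquad\Box w=0. \tag{4}$$

**The gradient bound.** Let $F=\log w$ and $P=|\nabla F|^2$. By (4),
$$\Box F=P,\qquad-\Delta F=P+R/w\ge P-1.$$
Thus $(\Delta F)^2\ge(P-1)_+^2\ge P^2/4-1$, and (1) gives
$$\Box P\le-P^2/4+1+2\sqrt P\,|\nabla P|.$$
So $Q=P/4$ satisfies (2). Lemma 3 with the cutoff $\Phi(4d)$ gives a universal constant $b$ such that
$$|\nabla w|^2\le bw^2\qquad\text{on }B(1/4)\times[1/2,1]. \tag{5}$$

**The curvature bound.** On this smaller region, let
$$Q=R+2|\nabla w|^2-6bw^2.$$
By (1), (4) and (5),
$$\Box Q\le R^2-2R^2+12b|\nabla w|^2\le-R^2+12b^2w^2.$$
Also $R\ge Q+4bw^2$, by (5). Where $Q>0$, this gives $R^2\ge Q^2+16b^2w^4$, and hence $\Box Q\le-Q^2$ because $w\ge1$. Lemma 3 on the time interval $[1/2,1]$, with the cutoff $\Phi(8d)$, gives $Q(x,1)\le C$. Therefore
$$R(x,1)\le Cw_1(x)^2. \tag{6}$$

**Conclusion.** By (5), $\log w_1$ has bounded gradient on $B(1/4)$, so $w_1(x)\le Cw_1$ there. Together with the Bishop–Gromov inequality, this yields
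$$w_1(x)\,|B(5)|\le Cw_1(x)\,|B(1/4)|\le C\int_{B(1/4)}w_1\le C.$$
Substituting into (6) completes the proof. ∎

## 5. Proof of Theorem 1

By scaling, take $r=1$. Put
$$\varepsilon=\sigma/4,\qquad U_t=\overline{B_t(x_0,1-2\varepsilon)}.$$
The positive constants $c_1,c_2,c_3$ below depend only on $N$ and $\sigma$.

Let $S\in(0,T)$ satisfy $S\le c\min(v_0^2,\alpha)$. Then $S$ is at most $c$ times each of $1$, $v_0$, $v_0^2$ and $\alpha$. So every smallness condition on $S$ below is met by choosing $c=c(N,\sigma)$ small. Suppose that
$$R\ge-(N+\alpha)\quad\text{on }U_t\text{ for all }t\in[0,S]. \tag{7}$$
We derive the other two conclusions on $[0,S]$, and then improve (7).

**Step 1: area.** Let
$$a=\frac{1-\sigma}{20\sqrt{N+1}},\qquad E=\overline{B_0(x_0,a)},$$
and write $|E|_t$ for the $g(t)$-area of $E$. By Bishop–Gromov, $|E|_0\ge2c_1v_0$.

Assume $e^{(N+1)S}\le2$. As long as $E$ remains in $U_t$, (7) gives $g(t)\le2g(0)$ on $E$. Measuring the radial $g(0)$-geodesics then shows that $E\subset B_t(x_0,2a)$. Since $2a<1-2\varepsilon$, this inclusion holds on all of $[0,S]$, by continuity.

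We have $10a<1-2\varepsilon$ and $4a^2(N+1)\le1$, so Lemma 5(a) applies to the metric $(2a)^{-2}g(t)$. Total curvature is scale invariant, and so
$$\frac d{dt}|E|_t=-\int_ER\ge-C.$$
If $CS\le c_1v_0$, it follows that
$$|B_t(x_0,1-\sigma)|\ge|E|_t\ge c_1v_0\qquad\text{for }t\le S. \tag{8}$$

**Step 2: curvature decay.** Fix $t\in(0,S]$. By (7) and Bishop–Gromov, $|B_t(x_0,\varepsilon)|\ge c_2|B_t(x_0,1-2\varepsilon)|$. If $y,z\in B_t(x_0,1-\sigma)$ and $d_t(y,z)\le\varepsilon$, then $B_t(y,\varepsilon)\subset B_t(z,2\varepsilon)\subset U_t$. So likewise $|B_t(z,\varepsilon)|\ge c_2|B_t(y,\varepsilon)|$.

Any $x\in B_t(x_0,1-\sigma)$ is reached from $x_0$ in at most $1/\varepsilon$ such steps. If $S\le\varepsilon^2$, then (8) and one more application of Bishop–Gromov give
$$|B_t(x,\sqrt t)|\ge c_3v_0t.$$
On the other hand, Lemma 4(b) and volume comparison give $|B_t(x,\sqrt t)|\le Ct$. If $CS<c_1v_0$, then (8) shows that this ball is not all of $M$. Theorem 2 and Lemma 4(b) now yield
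$$|R|\le A/t\quad\text{on }B_t(x_0,1-\sigma),\qquad A=\max\big(2,\,C(c_3v_0)^{-2}\big). \tag{9}$$

**Step 3: improving the lower bound.** Assume $\sqrt S\le1-\sigma$ and $16AS\le\varepsilon^2$. By (9), Lemma 4(a) applies with centre $x_0$ and radius $1-2\varepsilon$. If also $C\varepsilon^{-4}S\le\alpha/2$, it gives
$$R\ge-(N+\alpha/2)\quad\text{on }U_t\text{ for all }t\in[0,S]. \tag{10}$$

**Conclusion.** At time $0$ we have $R>-(N+\alpha)$ on $U_0$. Suppose this strict inequality fails on $U_t$ for some $t<T$ with $t\le c\min(v_0^2,\alpha)$. By compactness there is a first such time $S>0$, and (7) holds on $[0,S]$ by continuity. Then (10) contradicts the choice of $S$.

Hence (7), (8) and (9) hold on the whole stated time interval. Finally, volume comparison bounds $v_0$ from above in terms of $N$. So after decreasing $c$, we have $c\le c_1$ and $A\le1/(cv_0^2)$. ∎
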